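\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\par\medskip}
\newenvironment{example}{\par\medskip\refstepcounter{lem}\noindent
\textbf{Example \thelem}:}{\par\medskip}

\begin{document}
\title{An elementary proof of undistortion for abelian subgroups of
linear groups with restricted unipotents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Button proved that if a finitely generated linear group, over any field,
has no unipotent element of infinite order then its finitely generated
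abelian subgroups are undistorted. We give a short proof which needs
no valuations, algebraic number theory or CAT(0) geometry. The matrices
$g$ in the group for which some power $g^n$ is a word of length $n$ in a
given finite set have only finitely many eigenvalues between them, and
the theorem follows from this by one division with remainder.
\end{abstract}

\section{Introduction}

Let $G$ be a group with a finite generating set $\Sigma$ and word length
$l_\Sigma$. A finitely generated subgroup $A$ is {\bf undistorted} in $G$
if its own word length is at most a constant multiple of the restriction
of $l_\Sigma$. This does not depend on the generating sets and is
unaffected by replacing $A$ with a subgroup of finite index. Finitely
generated abelian subgroups are undistorted whenever $G$ acts properly
and semisimply on a CAT(0) space (\cite{bh} Theorem III.$\Gamma$.1.1).
For linear groups this can fail, as two well known examples show.

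\begin{example}\label{bs}
The matrices
$a=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$t=\left(\begin{smallmatrix}2&0\\0&1\end{smallmatrix}\right)$
generate the Baumslag--Solitar group $BS(1,2)$. Here
$a^{2^j}=t^jat^{-j}$, so $\langle a\rangle$ is distorted.
\end{example}

\begin{example}
(Conner; see \cite{but17} Section 6.3.) The polynomial
$x^4-x^3-x^2-x+1$ is irreducible, with a root $\lambda$ of modulus 1 and
a real root greater than 1. The matrices
$\left(\begin{smallmatrix}\lambda^j&b\\0&1\end{smallmatrix}\right)$, for
$j\in\Z$ and $b\in\Z[\lambda]$, form a group $\Z^4\rtimes\Z$ in which
every cyclic subgroup is undistorted but $\Z^4$ is distorted. Thus
abelian subgroups cannot be treated one element at a time.
\end{example}

In both cases the distorted subgroup consists of {\bf unipotent}
matrices, meaning that 1 is their only eigenvalue. Following
\cite{but17}, a subgroup of $GL(d,\F)$ is called {\bf NIU-linear} if it
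has no unipotent element of infinite order. Unitary groups have this
property, and so does every linear group in positive characteristic.
Our purpose is to give a simple proof of the following result of Button.

\begin{thm}[\cite{but17} Theorem 5.2]\label{main}
Let $\F$ be any field, $G$ a finitely generated subgroup of $GL(d,\F)$
and $A$ a finitely generated abelian subgroup of $G$. If $G$ is
NIU-linear, or indeed if $A$ is, then $A$ is undistorted in $G$.
\end{thm}

The theorem is stated in \cite{but17} with the hypothesis on $G$,
although its proof only uses the hypothesis on $A$.

The cyclic case goes back to Lubotzky, Mozes and Raghunathan
(\cite{lmr} Proposition 2.4), who use a lemma of Tits \cite{tits} to
find an absolute value for which some eigenvalue has size other than 1.
For higher rank, Button chooses several absolute values, reworks the
proof of that lemma to make them discrete where possible, and handles
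the remaining eigenvalues with Dirichlet's unit theorem. There are also
two later, geometric proofs. In positive characteristic, \cite{but19}
Theorem 2.3 gives a proper semisimple action on a product of
Bruhat--Tits buildings, to which the flat torus theorem applies. Over
$\C$, Douba \cite{dou} uses the valuations of Alperin and Shalen
\cite{as} to obtain an action on a product of buildings and symmetric
spaces, and recovers the theorem from a flat torus theorem that allows
parabolic isometries.

Our proof does not try to detect the growth of any particular
eigenvalue. Suppose that $a\in A\cong\Z^m$ has length $l$ in $G$, and
divide its coordinates by $l$, discarding the remainders. The result is
an element $b$ such that $b^l$ has length at most a fixed multiple of
$l$. We show that such elements have only finitely many possible
eigenvalues. As the elements of $A$ are determined by their eigenvalues
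up to finite ambiguity, $b$ lies in a fixed finite set, and so the
coordinates of $a$ are $O(l)$. Besides linear algebra, the argument uses
the fact that a unique factorisation domain is integrally closed and the
formula for a Fourier coefficient. It also treats all characteristics
together, apart from one paragraph needed only in characteristic zero.

Both halves of the argument have antecedents. Bounding the roots of an
integer polynomial in order to confine it to a finite set is the idea of
Kronecker \cite{kro} which underlies Northcott's theorem \cite{nor}.
Our finiteness statement is of this type (see \cite{mor} for heights
over finitely generated fields and \cite{bre} for heights of finite sets
of matrices), but we prove it directly. Douba also uses the integrality
of characteristic polynomials, in his proof of properness. The division
with remainder takes the place of an argument of Button (\cite{but19}
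Theorem 4.2, after Conner \cite{con}), in which translation length is
extended to a real norm by appealing to \cite{ste}.

Section 2 proves the finiteness statement and Section 3 deduces Theorem
\ref{main}; neither relies on the papers just mentioned. Section 4,
which is not needed for the theorem, contains an application to
translation lengths and a shorter proof of Button's splitting result
for centralisers.

\section{Eigenvalues of roots of short words}

For a set $S$ of square matrices of the same size, $S^n$ will denote the
set of products of $n$ elements of $S$, with repetition allowed.
Eigenvalues are always taken in an algebraic closure.

\begin{defn}
A matrix $g$ is {\bf $S$-bounded} if $g^n\in S^n$ for at least one
$n\geq 1$, which may depend on $g$.
\end{defn}
Note: a finite set $S$ can have infinitely many $S$-bounded matrices. In
Example \ref{bs}, with $S=\{I,a^{\pm1},t^{\pm1}\}$, every $a^k$ is
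$S$-bounded because $(a^k)^{2^j}$ has length at most $2j+|k|$. However
these matrices all have the same eigenvalues.

\medskip
The case to keep in mind is that of integer matrices. If the elements of
$S$ have operator norm at most $C$ then every eigenvalue $\lambda$ of an
$S$-bounded matrix satisfies $|\lambda|^n\leq C^n$. Thus
$|\lambda|\leq C$, whatever $n$ was, and this leaves finitely many
characteristic polynomials. Over a polynomial ring we have to control
degrees as well.

\begin{lem}\label{poly}
Let $D$ be $\Z[t_1,\ldots,t_r]$ or $\F_p[t_1,\ldots,t_r]$, where
$r\geq0$, and let $K$ be its field of fractions. If $T$ is a finite set
of $N$ by $N$ matrices over $D$ then the $T$-bounded matrices over $K$
have only finitely many characteristic polynomials.
\end{lem}
\begin{proof}
Suppose that $M$ is a matrix over $K$ with $M^n=W\in T^n$, and write
$\det(xI-M)=\sum_{j=0}^N c_jx^{N-j}$. We confine the $c_j$ to a finite
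set which depends only on $T$.

\smallskip
(i) {\em Each $c_j$ lies in $D$.} The eigenvalues of $M$ are roots of
the monic polynomial $\det(x^nI-W)\in D[x]$, so they are integral over
$D$. Hence so is $c_j\in K$, and $D$ is integrally closed.

\smallskip
(ii) {\em Each $c_j$ has bounded degree.} Factorise
$y^n-1=\prod_{i=1}^n(y-\zeta_i)$ over the algebraic closure
$\overline{\PP}$ of the prime field, with $\zeta_1=1$ and with repeated
roots allowed. Then $x^nI-W=\prod_i(xI-\zeta_iM)$, and taking
determinants gives
\begin{equation}\label{key}
\det(x^nI-W)=\prod_{i=1}^n\Big(\sum_{j=0}^N\zeta_i^{\,j}c_jx^{N-j}\Big).
\end{equation}
By (i) this is an identity in $\overline{\PP}[x,t_1,\ldots,t_r]$. We
compare total degrees in $t_1,\ldots,t_r$. Let $e\geq 0$ bound the
degrees of the entries of the matrices in $T$. The entries of $W$ have
degree at most $ne$, so the left side has degree at most $nNe$. Each of
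the $n$ factors on the right has degree $\max_j\deg c_j$. Therefore
$\deg c_j\leq Ne$ for all $j$, which finishes the proof in
characteristic $p$.

\smallskip
(iii) {\em In characteristic zero, each $c_j$ has bounded coefficients.}
Choose $C$ so that every matrix in $T$ has operator norm at most $C$
when evaluated at any point $z$ of the compact torus
$\{z\in\C^r:|z_1|=\cdots=|z_r|=1\}$. If $\lambda\in\C$ is a root of
$\sum_jc_j(z)x^{N-j}$ then (\ref{key}) shows that $\lambda^n$ is an
eigenvalue of $W(z)$, which has norm at most $C^n$. Thus
$|\lambda|\leq C$, and so $|c_j(z)|\leq\binom{N}{j}C^j$ throughout the
torus. The integer coefficients of $c_j$ are its Fourier coefficients on
the torus, so they obey the same bound. Together with (ii), this leaves
finitely many possibilities for $c_j$.
\end{proof}

The general case follows by restricting scalars and clearing
denominators.

\begin{prop}\label{fin}
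If $\F$ is a finitely generated field and $S$ is a finite subset of
$GL(d,\F)$ then there is a finite set $\Lambda\subseteq\overline{\F}$
containing every eigenvalue of every $S$-bounded element of $GL(d,\F)$.
\end{prop}
\begin{proof}
On choosing a transcendence basis we see that $\F$ is a finite extension
of a field $K$ as in Lemma \ref{poly}. Fix a $K$-basis of $\F^d$, so
that each $g\in GL(d,\F)$ becomes a matrix $\tilde g$ over $K$ of size
$N=d[\F:K]$. Take a non zero $q\in D$ such that
$T=\{q\tilde s:s\in S\}$ consists of matrices over $D$. If $g^n\in S^n$
then $(q\tilde g)^n\in T^n$, so the characteristic polynomial $\chi$ of
$q\tilde g$ belongs to a fixed finite set. By Cayley--Hamilton we have
$\chi(qg)=0$, and hence $\chi(q\lambda)=0$ for every eigenvalue
$\lambda$ of $g$.
\end{proof}

\section{Undistortion of abelian subgroups}

\noindent{\bf Proof of Theorem \ref{main}.}
We may take $\F$ to be generated by the entries of finitely many
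generators of $G$. Passing to a subgroup of finite index, we may also
take $A$ to be free abelian with basis $a_1,\ldots,a_m$, so that $I$ is
its only unipotent element. Choose a finite symmetric generating set
$\Sigma$ for $G$ containing $I,a_1,\ldots,a_m$. Put $S=\Sigma^{m+1}$ and
let $B$ be the set of $S$-bounded elements of $A$.

We first observe that $B$ is finite. As $A$ is abelian, it can be made
upper triangular over $\overline{\F}$. Two elements of $A$ with the same
diagonal then have a unipotent quotient, so they are equal. But by
Proposition \ref{fin} the elements of $B$ have only finitely many
diagonals. Let $Q$ bound the absolute values of the coordinates of the
elements of $B$ in the basis $a_1,\ldots,a_m$.

Now take any $a=a_1^{n_1}\cdots a_m^{n_m}\neq I$ and let
$l=l_\Sigma(a)$. Write $n_i=lu_i+v_i$ with $0\leq v_i<l$, and set
$b=a_1^{u_1}\cdots a_m^{u_m}$. Then
\[b^l=a\,a_1^{-v_1}\cdots a_m^{-v_m}\]
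has length at most $(m+1)l$, so it lies in $S^l$. This says that
$b\in B$. Hence $|u_i|\leq Q$ for each $i$, and therefore
\[|n_1|+\cdots+|n_m|\leq m(Q+1)\,l_\Sigma(a).\]
Thus $A$ is undistorted in $G$.\hspace*{\fill}$\Box$

\section{Some further remarks}

\subsection{Translation lengths}
The translation length of $g\in G$ is
$\tau(g)=\lim_{n\to\infty}l_\Sigma(g^n)/n$. In \cite{but19} a group is
said to have uniformly undistorted cyclic subgroups if $\tau$ is bounded
away from zero on its elements of infinite order. Proposition \ref{fin}
gives this uniform version of the result of \cite{lmr}.

\begin{co}
If $G\leq GL(d,\F)$ is finitely generated then there is an integer
$k\geq 1$ such that, for every $g\in G$, either $\tau(g)\geq 1/k$ or
$g^{k!}$ is unipotent. In particular a finitely generated NIU-linear
group has uniformly undistorted cyclic subgroups.
\end{co}
\begin{proof}
As before we can assume that $\F$ is finitely generated, and that
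$\Sigma$ is symmetric and contains $I$. Apply Proposition \ref{fin} with
$S=\Sigma$ and let $k=|\Lambda|$. If $\tau(g)<1/k$ then for
$0\leq j\leq k$ we have $\tau(g^j)=j\tau(g)<1$, so $g^j$ is
$\Sigma$-bounded. Thus for any eigenvalue $\lambda$ of $g$, all of
$1,\lambda,\ldots,\lambda^k$ lie in $\Lambda$. Two of them must be
equal, giving $\lambda^{k!}=1$.
\end{proof}

\subsection{Centralisers}
Two other properties of non positive curvature are established in
\cite{but17}. The one concerning subgroups which do not contain a non
abelian free group already has a brief proof there, and we have nothing
to add to it. The other concerns centralisers. Button proves it by
taking determinants on the blocks of an invariant decomposition. We keep
his determinants, but a composition series saves us from constructing
the blocks.

\begin{prop}[\cite{but17} Theorem 3.1 and Corollary 3.2]
Let $A$ be a central subgroup of $G\leq GL(d,\F)$, suppose that $A$ is
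NIU-linear, and let $G'$ be the commutator subgroup of $G$.\\
(i) The group $A\cap G'$ is torsion. It is finite if $G$ has a finite
index subgroup $H$ whose only unipotent element is $I$.\\
(ii) If $G$ is finitely generated and $A\cong\Z^m$ then $A$ is a direct
factor of a finite index subgroup of $G$.
\end{prop}
\begin{proof}
Let $V_1,\ldots,V_s$ be the composition factors of the $G$-module
$\overline{\F}^{\,d}$. By Schur's Lemma each $a\in A$ acts on $V_i$ as a
scalar $\mu_i(a)$. If $a$ also lies in $G'$ then it has determinant 1 on
$V_i$, so $\mu_i(a)^{d!}=1$ for all $i$. Hence $a^{d!}$ is unipotent and
$a$ has finite order. Moreover the homomorphism $(\mu_1,\ldots,\mu_s)$
takes finitely many values on $A\cap G'$ and is injective on $A\cap H$,
which proves (i).

For (ii), part (i) shows that $A$ embeds in the finitely generated
abelian group $G/G'$. So there is a homomorphism $\phi:G\to\Z^m$ which
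is injective on $A$, and then $\phi^{-1}(\phi(A))=\ker\phi\times A$ has
finite index in $G$.
\end{proof}

\end{document}
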